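\documentclass{amsart}
\usepackage{amscd,amssymb}
\usepackage{fullpage}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mxi}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\Tht}{\Theta}
\newcommand{\OmCh}{\Omega_{\mathrm{Ch}}}
\newcommand{\tCh}{\tau_{\mathrm{Ch}}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\psb}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Character theory for Chern approximations by interpolation}
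\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The complex representations of a finite group $G$ have Chern classes in
$E^0BG$ for any admissible cohomology theory $E$, and the formulae for
tensor products and exterior powers force relations among these classes.
Strickland~\cite{st:cag} took these generators and relations as the
definition of a ring $C(E,G)$, which he called the Chern approximation to
$E^0BG$.  His main general result about it~\cite[Theorem 11.4]{st:cag} is
a counterpart of the character theory of Hopkins, Kuhn and
Ravenel~\cite{hkr}.  It gives a character map from $L\ot C(E,G)$ to a ring
of $L$-valued functions on a finite set, and says that this map is
compatible with theirs, is surjective, and has nilpotent kernel.  We give
a short proof, which also shows that the kernel is zero.

The argument in~\cite{st:cag} treats surjectivity and nilpotence
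separately, and for the latter it calls on an earlier theorem about
symmetric powers of thickened torsion subschemes.  We use one observation
instead.  If $e$ is the exponent of $G$, then the Adams operation
$\psi^{1+je}$ fixes every representation.  Rationally, its effect on a
Chern root is a polynomial in $j$, so we may put $j=-1/e$.  This moves
each root to an $e$-torsion point without changing the Chern polynomial.
Injectivity and surjectivity then follow together.

We keep Strickland's construction of the character map, and his device of
reading off a $\Lm$-semiring homomorphism from the multiplicities of roots
at a prime ideal.  The nearest precedent that we know for our observation
is topological.  Tanabe's theorem~\cite{ta} (see also~\cite{hms})
describes the Morava $E$-theory of $BGL_d(\F_q)$, for $q$ prime to $p$, in
terms of divisors fixed by $\psi^q$.  Combined with~\cite{hkr}, it shows
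that such divisors have no infinitesimal deformations in characteristic
zero.  Our argument needs neither theorem.  For further calculations of
Chern approximations, see Schuster~\cite{sc}.

Section~\ref{sec-notation} sets up notation, and
Sections~\ref{sec-chern} and~\ref{sec-Adams} review the definition of
$C(E,G)$ and the Adams operations.  The character theorem is stated and
proved in Section~\ref{sec-char}.  Section~\ref{sec-four}, which is
independent of Section~\ref{sec-char}, shortens the proof of the main
calculation in~\cite{st:cag}, namely that $C(E,\Sg_4)=E^0B\Sg_4$ at height
$2$ and the prime $2$.  There a Gysin sequence takes the place of the
Gr\"obner basis, the socle calculation and $K(n)$-local duality.

\section{Notation and conventions}\label{sec-notation}

We fix a prime $p$ and a theory $E$ as in~\cite[Section 1]{st:cag}.  Thus
$E$ is an even periodic $p$-local ring theory, commutative (or
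quasi-commutative if $p=2$), and $E^0$ is a complete local Noetherian ring
with maximal ideal $\mxi$.  A choice of complex orientation gives a formal
group law $F$ over $E^0$, which has finite height $n$ modulo $\mxi$.  Its
$k$-series is written $[k](t)$.  A \emph{test ring} will mean a complete
local Noetherian $E^0$-algebra whose structure map is local.  Note that
every nonzero quotient of a test ring is a test ring.  Tensor products of
$E^0$-algebras are taken over $E^0$.

The exponent of $G$ is $e$, and $p^v$ is the largest power of $p$ dividing
$e$.  We put $\Tht=(\Q_p/\Z_p)^n$, and write $\Tht^*=\Z_p^n$ for its dual
and $\Tht(v)$ for the kernel of $p^v$ on $\Tht$.

Let $D_v$ be the ring classifying level $p^v$ structures on $F$;
see~\cite{st:fsf}.  It is a quotient of $E^0B\Tht(v)^*$, so it is a test
ring, finite over $E^0$ and with the same residue field.  For
$a\in\Tht(v)$, let $x_a\in D_v$ be the image of the Euler class of the
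character $a$.  By the definition of a level structure, we have
$x_{a+b}=x_a+_Fx_b$, and $[p^v](t)$ is a unit multiple in $D_v\psb{t}$ of
\[ g(t)=\prod_{a\in\Tht(v)}(t-x_a). \]
As $e/p^v$ is prime to $p$, the series $[e](t)$ is also a unit multiple of
$g(t)$.  The coefficient of $t$ shows that $x_a$ divides $e$ when
$a\neq0$, and $x_a-x_b$ is a unit multiple of $x_{a-b}$.  Hence
\begin{equation}\label{eq-unit}
 x_a-x_b\text{ is invertible in }\Q\ot D_v\text{ whenever }a\neq b.
\end{equation}
The rings $D_m$ form a direct system, compatibly with the elements $x_a$,
and we put $L=\Q\ot\varinjlim_mD_m$.

\section{Chern approximations}\label{sec-chern}

By a \emph{$\Lm$-semiring} we mean a commutative semiring with operations
$\lm^r$ such that $\lm^0a=1$, $\lm^1a=a$ and
$\lm^r(a+b)=\sum_{i+j=r}\lm^i(a)\lm^j(b)$.  We need three examples.  The
first is the semiring $R^+(G)$ of complex representations, with exterior
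powers.  The second is the group semiring $\N[\Tht]$, regarded as the
semiring of continuous representations of $\Tht^*$.

The third is the set $\Div^+(B)$ of \emph{divisors} over a test ring $B$.
These are the monic polynomials in $B[t]$ that reduce to a power of $t$
over the residue field.  By adjoining roots one at a time, we can split
any finite set of divisors into linear factors over a test ring that is
finite and free over $B$.  The roots lie in its maximal ideal.  Addition
in $\Div^+(B)$ is multiplication of polynomials.  For $f=\prod_i(t-y_i)$
and $f'=\prod_j(t-y'_j)$, the semiring product of $f$ and $f'$ and the
divisor $\lm^rf$ are respectively
\[ \prod_{i,j}\bigl(t-(y_i+_Fy'_j)\bigr)
   \qquad\text{and}\qquad
   \prod_{i_1<\dots<i_r}\bigl(t-(y_{i_1}+_F\dots+_Fy_{i_r})\bigr).
\]
By symmetry, the coefficients here are universal power series in those of
$f$ and $f'$, so the operations are well defined and natural in $B$.
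Juxtaposition of polynomials will always denote their ordinary product.

For $\mu=[a_1]+\dots+[a_d]\in\N[\Tht(v)]$ we put
$g_\mu(t)=\prod_i(t-x_{a_i})$.  As $x_{a+b}=x_a+_Fx_b$, the map
$\mu\mapsto g_\mu$ is a $\Lm$-semiring homomorphism
$\N[\Tht(v)]\to\Div^+(D_v)$.

\begin{definition}\label{defn-C}
 The ring $C(E,G)$ is the universal test ring $B$ carrying a
 $\Lm$-semiring homomorphism $R^+(G)\to\Div^+(B)$, written
 $V\mapsto f_V$, with $\deg f_V=\dim V$.  To construct it, adjoin to
 $E^0$ a power series variable for each non-leading coefficient of $f_V$
 with $V$ irreducible, and impose the equations which say that
 $V\mapsto f_V$ is a homomorphism.  The map
 $\theta^*\colon C(E,G)\to E^0BG$ sends $f_V$ to the Chern polynomial of
 $V$.  For a sum of line bundles with Euler classes $y_i$, this polynomial
 is $\prod_i(t-y_i)$.
\end{definition}

\section{Adams operations}\label{sec-Adams}

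For $k\geq1$ and $a$ in a $\Lm$-semiring, $\psi^ka$ is the element of the
Grothendieck ring obtained by evaluating the $k$th Newton polynomial on
$\lm^1a,\dots,\lm^ka$.  This commutes with homomorphisms.  Addition is
cancellative in our three examples, so they embed in their Grothendieck
rings, and we have
\[ \chi_{\psi^kV}(h)=\chi_V(h^k),\qquad
   \psi^k\sum_i[a_i]=\sum_i[ka_i],\qquad
   \psi^k\prod_i(t-y_i)=\prod_i\bigl(t-[k](y_i)\bigr).
\]
The first formula gives $\psi^eV=\dim V$ and $\psi^{1+je}V=V$, and
therefore
\begin{equation}\label{eq-Adams}
 \psi^ef_V=t^{\dim V},\qquad
 \psi^{1+je}f_V=f_V\quad\text{for all }j\in\N.
\end{equation}

\begin{remark}\label{rem-dim}
 Since $\psi^eV=\dim V$ and $\psi^e$ is the identity on $\N$, the only
 $\Lm$-semiring homomorphism $R^+(G)\to\N$ is $\dim$.  The condition on
 degrees in Definition~\ref{defn-C} is thus automatic, and our ring is the
 one defined in~\cite{st:cag}.
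\end{remark}

\section{Generalised character theory}\label{sec-char}

\begin{definition}
 We write $\Omega(G)$ for $\Hom(\Tht^*,G)$ modulo conjugation, and
 $\OmCh(G)$ for the set of $\Lm$-semiring homomorphisms
 $u\colon R^+(G)\to\N[\Tht]$.  Pulling back representations defines a map
 $\kappa\colon\Omega(G)\to\OmCh(G)$.
\end{definition}

If $u\in\OmCh(G)$ then $\psi^eu(V)=\dim(V)[0]$, so $u(V)$ is a sum of
$\dim V$ terms $[a]$ with $a\in\Tht(v)$.  In particular, $\OmCh(G)$ is
finite.  The homomorphism $V\mapsto g_{u(V)}$ is classified by a map
$\phi_u\colon C(E,G)\to D_v$, and the maps $\phi_u$ together give an
$L$-algebra map
\[ \tCh\colon L\ot C(E,G)\to\Map(\OmCh(G),L). \]
Similarly, any $\alpha\colon\Tht^*\to G$ factors through $\Tht(v)^*$ and
so gives a map $E^0BG\to E^0B\Tht(v)^*\to D_v$.  These are the components
of the Hopkins--Kuhn--Ravenel map $\tau$.  Neither $\tau$ nor $\tCh$
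changes if we use a larger value of $v$.

\begin{theorem}\label{thm-char}
 The maps $\kappa$ and $\tCh$ are natural in $G$, the square
 \[ \begin{CD}
  L\ot C(E,G) @>{1\ot\theta^*}>> L\ot E^0BG \\
  @V{\tCh}VV @VV{\tau}V \\
  \Map(\OmCh(G),L) @>>{\kappa^*}> \Map(\Omega(G),L)
 \end{CD} \]
 commutes, and $\tCh$ is an isomorphism.
\end{theorem}

We first prove a lemma.  Let $B_0$ be the test ring $D_v\ot C(E,G)$.
Choose a test ring $B$, finite and free over $B_0$, over which $f_V$
splits for every irreducible $V$, and hence for every $V$.

\begin{lemma}\label{lem-key}
 Let $A$ be the localisation of $\Q\ot B$ at a prime ideal.  Then for each
 representation $V$ there exists $\mu\in\N[\Tht(v)]$ such that $f_V=g_\mu$
 in $A[t]$.
\end{lemma}
\begin{proof}
 Write $f_V=\prod_{i=1}^d(t-y_i)$ over $B$, and put $z_i=[e](y_i)$.
 By~\eqref{eq-Adams} we have $\prod_i(t-z_i)=t^d$, so $z_i^d=0$.

 As $A$ is a $\Q$-algebra, the $j$-series of $F$ are the specialisations
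 at $s=j$ of the single series
 \[ [s](Z)=\exp_F(s\log_FZ)\in A[s]\psb{Z}. \]
 Because $z_i$ is nilpotent, $[s](z_i)$ is a well-defined nilpotent
 element of $A[s]$.  We can substitute it for $Z$ in the series
 $y_i+_FZ\in B\psb{Z}$ to get a polynomial
 \[ Y_i(s)=y_i+_F[s](z_i)\in A[s]. \]
 (Both substitutions are finite sums, so no topology on $A$ is involved.)
 For $j\in\N$, the element $Y_i(j)$ is the image of $[1+je](y_i)$.
 By~\eqref{eq-Adams}, the equation
 \[ f_V(t)=\prod_i\bigl(t-Y_i(s)\bigr) \]
 therefore holds at every $s\in\N$.  It is a polynomial equation over a
 $\Q$-algebra, so it holds identically.  Thus $f_V=\prod_i(t-\eta_i)$,
 where $\eta_i=Y_i(-1/e)$.

 In $B\psb{Z}$, the series $g(y_i+_FZ)$ is a multiple of
 $[e](y_i+_FZ)=z_i+_F[e](Z)$.  On substituting the nilpotent element
 $[-1/e](z_i)$ for $Z$, we find that $g(\eta_i)$ is a multiple of
 $z_i+_F[-1](z_i)=0$.  Hence $\prod_a(\eta_i-x_a)=0$.  As $A$ is local,
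 \eqref{eq-unit} shows that at most one factor is a non-unit, so
 $\eta_i=x_{a_i}$ for some $a_i$.  We take $\mu=\sum_i[a_i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}]
 A map of test rings out of $C(E,G)$ is determined by its effect on the
 polynomials $f_V$.  At $\alpha\in\Omega(G)$, both routes around the square
 come from the map $C(E,G)\to D_v$ that sends $f_V$ to $g_{\alpha^*V}$, so
 the square commutes.  Likewise, for $\beta\colon H\to G$ and
 $u\in\OmCh(H)$, both $\phi_u\circ C(E,\beta)$ and $\phi_{u\circ\beta^*}$
 send $f_V$ to $g_{u(\beta^*V)}$.  Thus $\tCh$ is natural, and $\kappa$
 clearly is too.

 Each $\phi_u$ extends $D_v$-linearly to a surjection $B_0\to D_v$, whose
 kernel $I_u$ is generated by the coefficients of the polynomials
 $f_V-g_{u(V)}$.  The map $\tCh$ is obtained by applying $L\ot_{D_v}(-)$
 to $B_0\to\prod_uB_0/I_u$, so it is enough to show that the latter map is
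 a rational isomorphism.  This can be checked after the faithfully flat
 extension $B_0\to B$, and then locally.  We must therefore show that
 \[ A\to\prod_{u\in\OmCh(G)}A/I_uA \]
 is an isomorphism for each ring $A$ as in Lemma~\ref{lem-key}.

 By~\eqref{eq-unit}, the polynomials $g_\mu$ remain distinct over the
 residue field of $A$.  The lemma thus gives a unique function
 $u\colon R^+(G)\to\N[\Tht(v)]$ with $f_V=g_{u(V)}$ in $A[t]$.  This
 equation already holds over the image $\ov{B}$ of $B$ in $A$, which is a
 test ring.  Both $V\mapsto f_V$ and $\mu\mapsto g_\mu$ are $\Lm$-semiring
 homomorphisms to $\Div^+(\ov{B})$, and the second is injective, so
 $u\in\OmCh(G)$.  By construction $I_uA=0$.  If $u'\neq u$, then some
 polynomial $f_V-g_{u'(V)}=g_{u(V)}-g_{u'(V)}$ is nonzero over the residue
 field of $A$, so $I_{u'}A=A$.  One factor in the product is therefore
 $A$, and the others are zero.
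\end{proof}

\section{The group $\Sg_4$}\label{sec-four}

From now on $p=n=2$, and $E$ and $K$ are the $2$-periodic Morava
$E$-theory and $K$-theory with their standard orientations, so
$K^0=E^0/\mxi=\F_4$.  The irreducible representations of $\Sg_4$ are $1$,
the sign $\ep$, a representation $\sigma$ of degree two, the
representation $\nu$ by rotations of a cube, and $\ep\nu$.  Let $w$ be the
Euler class of $\ep$, and let $c_1,c_2,c_3$ be the Chern classes of $\nu$.
We use the same names for the corresponding elements of $C(E,\Sg_4)$ and
of $R:=C(K,\Sg_4)=C(E,\Sg_4)/\mxi$.  The following
is~\cite[Theorem 14.1]{st:cag}.

\begin{theorem}\label{thm-four}
 The map $\theta^*\colon C(E,\Sg_4)\to E^0B\Sg_4$ is an isomorphism of
 free $E^0$-modules of rank $17$, and a basis is
 \[ M=\{w^i,\;w^ic_2,\;w^ic_2^2,\;w^ic_3\mid 0\leq i\leq3\}
      \cup\{c_2^3\}. \]
 Furthermore $C(K,\Sg_4)=K^0B\Sg_4=\F_4[w,c_2,c_3]/J$, where
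 \[ J=(w^4,\;\;c_3^2,\;\;c_2c_3,\;\;
       c_2^4+w^2c_2^3+wc_2^2+w^2c_3,\;\;wc_2^3+w^2c_2+wc_3). \]
\end{theorem}

We will check that these relations hold in $R$ and that $R$ maps onto
$K^0B\Sg_4$, and then count dimensions.  In particular, we need no direct
verification that the relations are complete.  The choice of
representation-theoretic identities and the factorisation in
Lemma~\ref{lem-c} follow~\cite[Section 14]{st:cag}.

\subsection{The formal group law}

Over $\F_4$, the law $F$ is the reduction of the $2$-integral law with
logarithm $\ell(x)=\sum_ix^{4^i}/2^i$, and $[2](x)=x^4$.  The Taylor
coefficients $\ell'(x)$, $\ell''(x)/2$ and $\ell'''(x)/6$ are
$2$-integral, with reductions $1$, $x^2$ and $0$.  If we write
$x+_Fy=x+\delta$, it follows that $\delta+x^2\delta^2=y\pmod{y^4}$.  This
gives the familiar formula
\begin{equation}\label{eq-F}
 x+_Fy=x+y+x^2y^2\pmod{y^4}.
\end{equation}
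Put $\ov{x}=[-1](x)$.  Applying~\eqref{eq-F} to $x=\ov{x}+_Fx^4$, we get
\begin{equation}\label{eq-inv}
 x+\ov{x}=x^4+x^{10}=(x\ov{x})^2\pmod{x^{16}}.
\end{equation}

\subsection{The relations}

The character table of $\Sg_4$ gives
\[ \ep^2=1,\qquad \psi^3\sigma=1+\ep=\psi^3(1+\ep),\qquad
   \lm^3\nu=1,\qquad\lm^2\nu=\nu,\qquad
   \psi^2\nu+\nu=1+\sigma+\ep\nu.
\]
Over $R$ we have $f_\ep=t+w$ and $f_\nu=t^3+c_1t^2+c_2t+c_3$.  The first
identity gives $w^4=0$.  The series $[3](x)$ is invertible under
composition, so $\psi^3$ is injective on divisors, and the second identity
gives $f_\sigma=t(t+w)$.

\begin{lemma}\label{lem-c}
 In $R$ we have $c_2c_3=c_3^2=0$ and $c_1\in c_2^2+c_2^8\F_4\psb{c_2}$.
\end{lemma}
\begin{proof}
 Regard the $c_i$ as the elementary symmetric functions of variables
 $x,y,z$, and put
 \[ S=\F_4\psb{c_1,c_2,c_3}/(x+_Fy+_Fz)=\F_4\psb{c_2,c_3}. \]
 This ring maps to $R$ because $\lm^3\nu=1$.  It also maps to
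 $\F_4\psb{x,y}$ by putting $z=[-1](x+_Fy)$, which is $x+y$ modulo terms
 of degree at least four.  There $c_2$ and $c_3$ have the algebraically
 independent leading forms $x^2+xy+y^2$ and $x^2y+xy^2$.  So $S$ embeds in
 $\F_4\psb{x,y}$, and the order of an element is its lowest weight when
 $c_2$ and $c_3$ have weights two and three.  The order of $c_1$ is at
 least four.  The substitution $y=\ov{x}$ sends $z$ to zero and $c_2$ to
 $x\ov{x}$, so its kernel on $S$ is $(c_3)$.

 Let $\ov{c}_i\in S$ be the elementary symmetric functions of
 $\ov{x},\ov{y},\ov{z}$.  As $\lm^2\nu=\nu$, the differences
 $\ov{c}_i-c_i$ vanish in $R$.  They also vanish when $y=\ov{x}$, so
 $\ov{c}_i-c_i=c_3r_i$ with $r_i\in S$.  Since $\ov{x}=x+x^4+\cdots$, the
 leading forms of $\ov{c}_2-c_2$ and $\ov{c}_3-c_3$ are
 \[ x^5+y^5+(x+y)^5=(x^2+xy+y^2)(x^2y+xy^2)
    \qquad\text{and}\qquad(x^2y+xy^2)^2. \]
 Thus $r_2$ and $r_3$ agree with $c_2$ and $c_3$ up to terms of higher
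 weight, so they generate the ideal $(c_2,c_3)$.  Hence $c_2c_3=c_3^2=0$
 in $R$.  Finally, putting $y=\ov{x}$ and using~\eqref{eq-inv} gives
 $c_1=c_2^2\pmod{c_2^8,c_3}$ in $S$.  The monomial $c_3$ has weight three,
 so it does not occur in $c_1$, and the other monomials divisible by $c_3$
 vanish in $R$.
\end{proof}

\begin{proposition}\label{prop-rel}
 The ring $R$ is a quotient of $\F_4[w,c_2,c_3]/J$, and the latter is
 spanned by $M$.
\end{proposition}
\begin{proof}
 If $f_\nu$ has roots $y_i$, then $f_{\ep\nu}$ has roots $y_i+w+w^2y_i^2$
 by~\eqref{eq-F}.  Put $T=t+w$.  As $w^4=c_1c_3=0$, expanding the product
 gives
 \[ f_{\ep\nu}(t)=f_\nu(T)+w^2c_1^2T^2+w^2(c_1c_2+c_3)T. \]
 Also $\psi^2f_\nu=t^3+c_1^4t^2+c_2^4t$.  After cancelling a factor of
 $t$, the identity $\psi^2\nu+\nu=1+\sigma+\ep\nu$ becomes
 $(t^2+c_1^4t+c_2^4)f_\nu(t)=tTf_{\ep\nu}(t)$.  The coefficients of $t^3$,
 $t^2$ and $t$ give
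 \begin{align}
  c_1^5+c_2^4       &= wc_1+w^3c_1^2+w^2(c_1c_2+c_3), \label{eq-a}\\
  c_1^4c_2+c_1c_2^4 &= w^2c_1,                        \label{eq-b}\\
  c_2^5             &= w^3c_1+w^2c_2+wc_3.            \label{eq-c}
 \end{align}
 By Lemma~\ref{lem-c}, $c_1$ is a unit multiple of $c_2^2$.
 Thus~\eqref{eq-b} gives $c_2^6\in(w^2c_2^2)$, so
 $c_2^{10}\in(w^2c_2^6)\subseteq(w^4)=0$ and $c_1^5=0$.
 Multiplying~\eqref{eq-a} by $c_2^6$ now gives $wc_2^8=0$, so
 $wc_1=wc_2^2$.  Equation~\eqref{eq-a} also shows that $c_2^4\in(w)$, so
 $w^3c_1^2=0$.  It therefore reduces to
 \[ c_2^4=wc_2^2+w^2c_2^3+w^2c_3. \]
 From this we get $c_2^5=wc_2^3+w^2c_2^4=wc_2^3+w^3c_2^2$, and then
 \eqref{eq-c} reads $wc_2^3=w^2c_2+wc_3$.  So $J$ maps to zero in $R$.

 The coefficients of $f_\ep$, $f_\sigma$, $f_\nu$ and $f_{\ep\nu}$ are all
 power series in the nilpotent elements $w,c_2,c_3$, so these elements
 generate $R$.  A monomial outside $M$ is divisible by one of $w^4$,
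 $c_3^2$, $c_2c_3$, $c_2^4$ and $wc_2^3$.  Modulo $J$ it is thus zero or a
 sum of monomials of lower degree in $c_2$, so $M$ spans.
\end{proof}

\subsection{A Gysin sequence}

We quote one result, namely~\cite[Theorem 3.2]{st:msg}.  It says that
$E^0B\Sg_k$ is free over $E^0$, with rank equal to the number of
isomorphism classes of $\Z_p^n$-sets of order $k$, and that
$K^0B\Sg_k=(E^0B\Sg_k)/\mxi$ and $K^1B\Sg_k=0$.  The group $\Z_2^2$ has
three subgroups of index two and seven of index four, so in our case the
rank is $1+3+6+7=17$.

\begin{proposition}\label{prop-gen}
 The $\F_4$-algebra $K^0B\Sg_4$ is generated by $w$, $c_2$ and $c_3$.
\end{proposition}
\begin{proof}
 Let $N\leq A_4$ be the Klein four-group.  Then
 $K^*BN=K^*[x,y]/(x^4,y^4)$, where $x$, $y$ and $x+_Fy$ are the Euler
 classes of the nontrivial characters of $N$.  As $N$ has odd index in
 $A_4$, the restriction $K^*BA_4\to K^*BN$ is injective, and so
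 $K^{-1}BA_4=0$.

 Let $P=E\Sg_4\times_{\Sg_4}S^1$ be the circle bundle of $\ep$.  By the
 Gysin sequence, the kernel of $K^0B\Sg_4\to K^0P$ is $(w)$.  Squaring the
 circle coordinate makes $P$ a bundle over $S^1$ with fibre $BA_4$.  Its
 Wang sequence $K^{-1}BA_4\to K^0P\to K^0BA_4$ shows that $K^0P$ embeds in
 $K^0BA_4$.  Restriction therefore embeds $(K^0B\Sg_4)/w$ in the
 invariants of $\Sg_4/N=GL_2(\F_2)$ on $K^0BN$.

 Filter $K^0BN$ by powers of $(x,y)$.  The associated graded ring is
 $\F_4[x,y]/(x^4,y^4)$ with the linear action.  We can write it as
 $\F_4[a,b]/(a^4,b^4)$, where $a=\omega x+\omega^2y$ and
 $b=\omega^2x+\omega y$, and $\omega$ generates $\F_4^\times$.  An element
 of order three multiplies $a$ by $\omega$ and $b$ by $\omega^2$, and an
 involution exchanges $a$ and $b$.  The graded invariants thus have basis
 $1$, $ab$, $(ab)^2$, $(ab)^3$, $a^3+b^3$.  Now $\nu|_N$ is the sum of the
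 three nontrivial characters, so $c_2$ and $c_3$ restrict to invariants
 with leading forms $x^2+xy+y^2=ab$ and $x^2y+xy^2=a^3+b^3$.  By induction
 on the filtration, $c_2$ and $c_3$ generate the invariants in $K^0BN$,
 and hence they generate $(K^0B\Sg_4)/w$.  As $w$ is nilpotent, the result
 follows.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-four}}

Propositions~\ref{prop-rel} and~\ref{prop-gen} give surjections
\[ \F_4[w,c_2,c_3]/J\longrightarrow C(K,\Sg_4)\longrightarrow K^0B\Sg_4. \]
The first ring is spanned by the $17$ elements of $M$ and the last has
dimension $17$, so both maps are isomorphisms and $M$ is a basis.  It
follows that $M$ is a basis of the free $E^0$-module $E^0B\Sg_4$.  Also
$M$ spans $C(E,\Sg_4)$ over $E^0$, because it does so modulo $\mxi$, the
ring $E^0$ is complete, and $C(E,\Sg_4)$ is $\mxi$-adically separated.
Thus $\theta^*$ carries a spanning family to a basis, and so is an
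isomorphism. \qed

\end{document}
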